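# A short proof of the turnpike theorem for mean field Schrödinger bridges, with the optimal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backhoff, Conforti, Gentil and Léonard proved that mean field Schrödinger bridges with a uniformly convex interaction stay exponentially close to equilibrium. We give a short proof under the same hypotheses. The cost is time-symmetric by Itô's formula, and optimality gives one identity between the controls at two times. Conservation of energy and exponential growth of the control follow by substitution in that identity, and the rest is algebra. We also obtain a stronger estimate, which replaces the unspecified constant in the theorem by the optimal value 2.

## 1. The theorem

Let $W\in C^2(\mathbb R^d)$ be even, with $\kappa I\le\nabla^2W\le LI$ for some $0<\kappa\le L$. For $\mu\in\mathcal P_2(\mathbb R^d)$ put
$$
\operatorname{Ent}(\mu)=\int\mu\log\mu\,dx\in(-\infty,\infty],\qquad \mathcal W(\mu)=\int W*\mu\,d\mu,
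$$
and let $F=\operatorname{Ent}+\mathcal W-\min(\operatorname{Ent}+\mathcal W)$. By translation invariance, $F(\mu)$ is the free energy of $\mu$ relative to the equilibrium with the same mean, as in [1].

Let $X$ be the canonical process, and let $Q$ be a law on $C([0,\tau];\mathbb R^d)$ with $\mathbb E_Q\sup_t|X_t|<\infty$. Write $Q_t$ for its marginals and $\hat Q$ for its time reversal. Let $\Gamma(Q)$ be the law of the solution of
$$
dZ_t=-\nabla W*Q_t(Z_t)\,dt+dB_t,\qquad Z_0\sim Q_0 .
$$
The *cost* of $Q$ is the relative entropy $J(Q)=H(Q\,|\,\Gamma(Q))$.

Fix $T>0$ and $\mu^{\rm in},\mu^{\rm fin}\in\mathcal P_2(\mathbb R^d)$ with finite entropy and the same mean. Our assumptions are exactly (H1)–(H4) of [1]. A *bridge* is any minimiser $P$ of $J$ subject to $P_0=\mu^{\rm in}$ and $P_T=\mu^{\rm fin}$.

We shall see that $J(P)$ and $J(\hat P)$ are finite. Hence, under $P$, the processes $X_t$ and $\hat X_r=X_{T-r}$ satisfy, each in its own filtration,
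$$
\begin{aligned}
dX_t&=\big(\alpha_t-\nabla W*P_t(X_t)\big)\,dt+dB_t,\\
d\hat X_r&=\big(\hat\alpha_{T-r}-\nabla W*P_{T-r}(\hat X_r)\big)\,dr+d\hat B_r .
\end{aligned}\tag{1}
$$
This defines the *forward and backward controls* $\alpha_t,\hat\alpha_t$ for almost every $t$. In [1] they are written $\Psi_t(X_t)$ and $\hat\Psi_{T-t}(\hat X_{T-t})$.

**Theorem.** *Let $P$ be any bridge and let $f(t)=F(P_t)$.*

**(a)** *The quantity $\mathbb E[\alpha_t\cdot\hat\alpha_t]$ equals a constant $\mathscr E$ for almost every $t$.*

**(b)** *For all $t\in[0,T]$,*
$$
f(t)\le\frac{\sinh 2\kappa(T-t)}{\sinh 2\kappa T}\Big(f(0)-\frac{\mathscr E}{2\kappa}\Big)+\frac{\sinh 2\kappa t}{\sinh 2\kappa T}\Big(f(T)-\frac{\mathscr E}{2\kappa}\Big)+\frac{\mathscr E}{2\kappa}.
$$

**(c)** *For all $t\in[0,T]$,*
$$
\sqrt{f(t)}\le e^{-\kappa t}\sqrt{f(0)}+e^{-\kappa(T-t)}\sqrt{f(T)}.\tag{2}
$$
*In particular, for all $T>0$ and $\theta\in[0,1]$,*
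$$
F(P_{\theta T})\le 2\,\big(F(\mu^{\rm in})+F(\mu^{\rm fin})\big)\,e^{-2\kappa\min\{\theta,1-\theta\}T}.\tag{3}
$$

### Previous work

The main theorem of [1] (Theorem 1.4 in the arXiv numbering) consists of (b) and of (3) for $T\ge1$, with an unspecified constant $B(\kappa)$, depending also on $\theta$, in place of $2$. Part (a) is the first half of Theorem 1.7 there. We prove it too, since (b) refers to it.

To my knowledge, [1] contains the only proof for the interacting problem. For independent particles, entropy estimates go back to Conforti [6]. Clerc, Conforti and Gentil [5] gave simpler proofs of turnpike estimates in that case, and Chiarini, Conforti, Greco and Ren [4] treated kinetic dynamics. These works use the product form of a classical bridge over a fixed linear semigroup, which is unavailable here. Baradat and Monsaingeon [2] gave a variational proof of the convexity of the entropy, also without a pair potential.

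### What is new

Inequality (2) and the constant in (3) appear to be new. For $\theta=1/2$ the constant is optimal for every $\kappa$ (Section 6).

The main contribution is the proof. From [1] we keep the two controls, variations by adapted shifts, and the logarithmic Sobolev inequality. No result of [1] is used. The table shows what is removed.

| Step | In [1] | Here |
|---|---|---|
| The control depends only on position | Cattiaux–Léonard theory of Nelson processes, and an approximation argument | Chain rule for entropy |
| Time symmetry and the formula for $f'$ | Föllmer's time-reversal theorem, and the chain rule in Wasserstein space | One use of Itô's formula |
| Optimality condition | A backward SDE, obtained by inverting shifts and applying Émery's martingale criterion | The scalar identity (8) |
| Growth of the controls, and conservation of $\mathscr E$ | Two separate martingale computations | Substitution in (8) and in its reversal |
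| Conclusion | A second-order differential inequality, a comparison principle, a Talagrand inequality and a bound on $\mathscr E$ | Algebra from one inequality, (12) |

Section 3 adapts classical devices. The use of Itô's formula in the cost is familiar from mean field large deviations [7], the proof of the Markov property follows the independent case [10], and (7) is Nelson's relation [11, 8]. Identity (8) is Pontryagin's adjoint equation in integrated form. Using it in this form means that the controls are never differentiated.

## 2. Notation and two standard facts

On any probability space, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the inner product and norm of $\mathbb R^d$-valued square-integrable variables. A prime denotes an independent copy, and $\mathbb E'$ integrates over that copy. Put
$$
G(Y)=\mathbb E'\,\nabla W(Y-Y')=(\nabla W*\operatorname{Law}Y)(Y).
$$
The map $G$ is Lipschitz on $L^2$, and $\mathbb E\,G(Y)=0$ because $\nabla W$ is odd. All $\sigma$-fields are completed.

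We quote two results. Versions of both are also inputs to [1].

**(F) Entropy is minimal control energy** (Föllmer [8]; see Lehec [9, Proposition 1 and Theorem 2]). Let $b(t,x)$ be continuous and uniformly Lipschitz in $x$. Let $Q$ be a path law on $[0,\tau]$, and let $\Gamma$ be the law of the diffusion $dZ=b(t,Z)\,dt+dB$ started from $Q_0$. A *control* for $Q$ is a progressively measurable $u$ with $\int_0^\tau\|u_t\|^2dt<\infty$ such that, on some filtered space with a Brownian motion $B$,
$$
dY_t=(u_t+b(t,Y_t))\,dt+dB_t,\qquad Y\sim Q .
$$
*Every control satisfies $H(Q|\Gamma)\le\frac12\int_0^\tau\|u_t\|^2dt$. If $H(Q|\Gamma)<\infty$, there is a unique control adapted to the filtration of $Y$, and it gives equality.*

The references state this for $b=0$ and $Y_0=0$. The general case follows by conditioning on $Y_0$ and applying the bijection $\omega\mapsto\omega-\int_0^\cdot b(s,\omega_s)\,ds$, which is adapted and has an adapted inverse. Uniqueness is that of the semimartingale decomposition.

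If $Q_0\in\mathcal P_2$ and a control exists, Gronwall's lemma gives $\mathbb E\sup_t|Y_t|^2<\infty$. So for $Q_0\in\mathcal P_2$, finiteness of $H(Q|\Gamma)$ does not depend on $b$.

**(LS) Logarithmic Sobolev inequality** (Carrillo, McCann and Villani [3, Theorem 2.2], with their potential equal to $2W$). *If $\mu\in\mathcal P_2$ has finite entropy and $\nabla\mu=\xi\mu$ in distributions, with $\xi\in L^2(\mu)$, then*
$$
4\kappa F(\mu)\le\int|\xi+2\nabla W*\mu|^2\,d\mu .
$$

## 3. Time symmetry

**Lemma 1.** *If $Q$ is a path law on $[0,\tau]$ with $\mathbb E_Q\sup_t|X_t|^2<\infty$, then, in $[0,\infty]$,*
$$
F(Q_0)+J(Q)=F(Q_\tau)+J(\hat Q).\tag{4}
$$

*Proof.* Let $R$ be Wiener measure with Lebesgue initial measure. It is invariant under time reversal. Put $\mathcal V(\mu)=\frac12\int(|\nabla W*\mu|^2-\Delta W*\mu)\,d\mu$. We claim that
$$
\operatorname{Ent}(Q_0)+\mathcal W(Q_0)+J(Q)=H(Q|R)+\frac{\mathcal W(Q_0)+\mathcal W(Q_\tau)}2+\int_0^\tau\mathcal V(Q_t)\,dt.\tag{5}
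$$
The right side is invariant under time reversal, so (5) proves the lemma.

Conditioning on $X_0$ gives $H(Q|R)=\operatorname{Ent}(Q_0)+H(Q|R^{Q_0})$, where $R^{Q_0}$ is Wiener measure started from $Q_0$. By (F), the quantities $J(Q)$ and $H(Q|R^{Q_0})$ are finite together, and we may assume that they are finite. Then $dX_t=\beta_t\,dt+dB_t$ under $Q$, and
$$
J(Q)-H(Q|R^{Q_0})=\frac12\int_0^\tau\big(\|\beta_t+G(X_t)\|^2-\|\beta_t\|^2\big)dt=\int_0^\tau\Big(\langle\beta_t,G(X_t)\rangle+\frac12\|G(X_t)\|^2\Big)dt .
$$
Itô's formula for $W(X_t-X_t')$, whose martingale part is square-integrable, gives
$$
\mathcal W(Q_\tau)-\mathcal W(Q_0)=\int_0^\tau\big(2\langle\beta_t,G(X_t)\rangle+\mathbb E\mathbb E'\Delta W(X_t-X_t')\big)\,dt .
$$
Eliminating $\int\langle\beta_t,G(X_t)\rangle\,dt$ yields (5). ∎

The mixture of Brownian bridges with endpoint law $\mu^{\rm in}\otimes\mu^{\rm fin}$ has
$$
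H(Q|R)=\operatorname{Ent}(\mu^{\rm in})+\operatorname{Ent}(\mu^{\rm fin})+\frac{\mathbb E|X_T-X_0|^2}{2T}+\frac d2\log(2\pi T)<\infty .
$$
So $J(P)<\infty$ by (5). By (4), reversal is a bijection from the finite-cost laws joining $\mu^{\rm in}$ to $\mu^{\rm fin}$ onto those joining $\mu^{\rm fin}$ to $\mu^{\rm in}$, and it changes the cost by a constant. Hence **$\hat P$ is also a bridge**, and (F) gives (1).

From now on we work under $P$. Let $\mathcal F_{\le t}$ and $\mathcal F_{\ge t}$ be the past and the future of $X$ at time $t$. Let $D\subset(0,T)$ be the set of common Lebesgue points of the $L^2(P)$-valued maps $\alpha$ and $\hat\alpha$. It has full measure.

**Lemma 2.**

1. *For $t\in D$, both $\alpha_t$ and $\hat\alpha_t$ are functions of $X_t$.*
2. *For all $t$, $\ f(t)=f(0)+\frac12\int_0^t(\|\alpha_r\|^2-\|\hat\alpha_r\|^2)\,dr$. In particular $f$ is finite and continuous.*
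3. *For $t\in D$, $\ 4\kappa f(t)\le\|\alpha_t+\hat\alpha_t\|^2$.*

*Proof.* Put $\beta_t=\alpha_t-G(X_t)$ and $\hat\beta_t=\hat\alpha_t-G(X_t)$. For $t\in D$ and $h\downarrow0$, equation (1) gives two expansions in $L^2$ of $\delta=X_{t+h}-X_t$:
$$
\delta=N+h\beta_t+o(h),\qquad-\delta=\hat N+h\hat\beta_t+o(h).\tag{6}
$$
Here $N$ and $\hat N$ have law $\mathcal N(0,hI)$. The first is independent of $\mathcal F_{\le t}$ and the second of $\mathcal F_{\ge t+h}$.

*Part 1.* Let $\tilde P$ agree with $P$ on the past and on the future at time $t$, but make the two conditionally independent given $X_t$. It has the same marginals as $P$, so $\Gamma(\tilde P)=\Gamma(P)$, and this law is Markov. Condition on $X_t$ and apply the chain rule
$$
H(\pi|\rho_1\otimes\rho_2)=H(\pi|\pi_1\otimes\pi_2)+H(\pi_1\otimes\pi_2|\rho_1\otimes\rho_2),
$$
where $\pi_1,\pi_2$ are the marginals of $\pi$. We get $J(P)=H(P|\tilde P)+J(\tilde P)$, so $P=\tilde P$ by optimality. By (6),
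$$
\beta_t=\lim_{h\downarrow0}h^{-1}\mathbb E[\delta\,|\,\mathcal F_{\le t}]=\lim_{h\downarrow0}h^{-1}\mathbb E[\delta\,|\,X_t].
$$
Thus $\alpha_t$ is a function of $X_t$. The same argument applies to $\hat P$.

*Part 2.* Let $Q$ be the law of $(X_r)_{r\le t}$. By (F), $J(Q)=\frac12\int_0^t\|\alpha_r\|^2dr$. The reversed path $(X_{t-r})_{r\le t}$ has control $\hat\alpha_{t-r}$, which by part 1 is adapted to the filtration of that path alone. So $J(\hat Q)=\frac12\int_0^t\|\hat\alpha_r\|^2dr$. Now apply (4).

*Part 3.* For $\varphi\in C_c^\infty(\mathbb R^d)$ we compute $S=\mathbb E[(\varphi(X_{t+h})-\varphi(X_t))\,\delta]$ in two ways. Use the second expansion in (6) for the term containing $\varphi(X_{t+h})$, and the first for the other term. This gives
$$
S=-h\,\mathbb E[\varphi(X_t)(\beta_t+\hat\beta_t)]+o(h).
$$
On the other hand, $\|\delta-N\|=O(h)$ and $\|N\|=O(\sqrt h)$. Gaussian integration by parts therefore gives
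$$
S=\mathbb E[(\varphi(X_t+N)-\varphi(X_t))N]+O(h^{3/2})=h\,\mathbb E\nabla\varphi(X_t)+o(h).
$$
Writing $\beta_t+\hat\beta_t=\xi(X_t)$, we have shown that
$$
\nabla P_t=\xi P_t\quad\text{in distributions.}\tag{7}
$$
Since $\alpha_t+\hat\alpha_t=(\xi+2\nabla W*P_t)(X_t)$, the claim is (LS). ∎

## 4. The optimality identity

The directional derivative of $G$ at $X_t$ is the operator
$$
A_tZ=\mathbb E'\big[\nabla^2W(X_t-X_t')(Z-Z')\big]
$$
on $L^2(P)$. It has norm at most $2L$, and it is strongly continuous in $t$ by dominated convergence. Since $\nabla^2W$ is even,
$$
\langle Y,A_tZ\rangle=\tfrac12\,\mathbb E\mathbb E'\big[(Y-Y')\cdot\nabla^2W(X_t-X_t')(Z-Z')\big].
$$
So $A_t$ is symmetric, vanishes on constants, has centred range, and satisfies $\langle Z,A_tZ\rangle\ge\kappa\|Z\|^2$ for centred $Z$.

For $s\le t$ define $U_{t,s}Z=\eta_t$, where $\eta$ solves the linear equation
$$
\dot\eta_r=-A_r\eta_r,\qquad\eta_s=Z .
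$$
Thus $U_{t,s}$ propagates a small displacement from time $s$ to time $t$. It fixes constants, and differentiating $\|\eta_r\|^2$ gives
$$
\|U_{t,s}Z\|\le e^{-\kappa(t-s)}\|Z\|\qquad\text{for centred }Z .
$$
If $Z$ is $\mathcal F_{\le s}$-measurable, Picard iteration shows that $\eta$ is adapted.

**Lemma 3.** *Let $s<t$ belong to $D$ and write $U=U_{t,s}$. Then*
$$
\langle\alpha_s,Z\rangle=\langle\alpha_t,UZ\rangle\qquad\text{for all }Z\in L^2(\mathcal F_{\le s}),\tag{8}
$$
$$
\langle Z,\hat\alpha_t\rangle=\langle Z,U\hat\alpha_s\rangle\qquad\text{for all }Z\in L^2(\mathcal F_{\ge t}).\tag{9}
$$

*Proof.* We displace the path, let the displacement follow the linearised dynamics, and then remove it. Let $\eta_r=U_{r,s}Z$ and $\chi\in C_c^\infty((s,t))$. Put
$$
Y_r=X_r+\varepsilon\chi(r)\eta_r .
$$
Here we realise $\chi\eta$ as the pathwise integral of a progressively measurable version of its derivative $\dot\chi\eta-\chi A\eta$. Then $Y$ has the same endpoints as $X$, and $dY_r=(u_r-G(Y_r))\,dr+dB_r$ with
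$$
u_r=\alpha_r+\varepsilon\dot\chi(r)\eta_r+\big[G(X_r+\varepsilon\chi(r)\eta_r)-G(X_r)-\varepsilon\chi(r)A_r\eta_r\big].
$$
The bracket is $o(\varepsilon)$ in $L^2(dr\otimes P)$ by dominated convergence, because $\nabla^2W$ is bounded and continuous. By optimality and (F),
$$
J(P)\le J(\operatorname{Law}Y)\le\frac12\int_0^T\|u_r\|^2dr=J(P)+\varepsilon\int_s^t\dot\chi(r)\langle\alpha_r,\eta_r\rangle\,dr+o(\varepsilon).
$$
Both signs of $\varepsilon$ are allowed, so the last integral vanishes for every $\chi$. Hence $\langle\alpha_r,\eta_r\rangle$ is almost everywhere constant on $(s,t)$. Since $\eta$ is continuous and $s,t$ are Lebesgue points of $\alpha$, this gives (8).

Now apply (8) to the bridge $\hat P$. For $Z\in L^2(\mathcal F_{\ge t})$ it says that $\langle\hat\alpha_t,Z\rangle=\langle\hat\alpha_s,\zeta_s\rangle$, where $\dot\zeta_r=A_r\zeta_r$ and $\zeta_t=Z$. Since $A_r$ is symmetric, $\langle U_{r,s}\hat\alpha_s,\zeta_r\rangle$ does not depend on $r$. Comparing $r=s$ with $r=t$ gives (9). ∎

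## 5. Proof of the theorem

### Conservation of energy and growth of the controls

Let $s<t$ belong to $D$. By Lemma 2(1), either control at time $s$ may be substituted in (8), and either control at time $t$ in (9).

Taking $Z=\hat\alpha_s$ in (8) and $Z=\alpha_t$ in (9) gives
$$
\langle\alpha_s,\hat\alpha_s\rangle=\langle\alpha_t,U\hat\alpha_s\rangle=\langle\alpha_t,\hat\alpha_t\rangle .
$$
This proves **(a)**.

Taking $Z$ constant in (8) shows that $\mathbb E\alpha_t$ is constant on $D$. Its integral over $[0,T]$ is $\mathbb EX_T-\mathbb EX_0=0$. So $\alpha_t$ is centred, and likewise $\hat\alpha_t$.

Finally, take $Z=\alpha_s$ in (8) and $Z=\hat\alpha_t$ in (9). The Cauchy–Schwarz inequality and the contraction property of $U$ give
$$
\|\alpha_s\|\le e^{-\kappa(t-s)}\|\alpha_t\|,\qquad\|\hat\alpha_t\|\le e^{-\kappa(t-s)}\|\hat\alpha_s\|.\tag{10}
$$

### Two scalar inequalities

Since $f$ is continuous, it suffices to prove (b) and (2) for $t\in D$. Fix such a $t$ and put $p=\|\alpha_t\|$ and $q=\|\hat\alpha_t\|$. Lemma 2(3) gives
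$$
4\kappa f(t)\le p^2+q^2+2\mathscr E\le(p+q)^2.\tag{11}
$$
By Lemma 2(2) and (10), for almost every $r>t$,
$$
2f'(r)\ge p^2e^{2\kappa(r-t)}-q^2e^{-2\kappa(r-t)},
$$
and the reverse inequality holds for almost every $r<t$. Integrating from $t$ in either direction, we obtain for every $s\in[0,T]$
$$
4\kappa\big(f(s)-f(t)\big)\ge p^2\big(e^{2\kappa(s-t)}-1\big)+q^2\big(e^{-2\kappa(s-t)}-1\big).\tag{12}
$$
We use this only at $s=0$ and $s=T$.

### Proof of (b)

The weights
$$
a=\frac{\sinh2\kappa(T-t)}{\sinh2\kappa T},\qquad b=\frac{\sinh2\kappa t}{\sinh2\kappa T}
$$
satisfy $a+b\le1$ and $a\,e^{\mp2\kappa t}+b\,e^{\pm2\kappa(T-t)}=1$. Add $a$ times (12) at $s=0$ to $b$ times (12) at $s=T$, and then use (11):
$$
4\kappa\big(af(0)+bf(T)-(a+b)f(t)\big)\ge(1-a-b)(p^2+q^2)\ge(1-a-b)\big(4\kappa f(t)-2\mathscr E\big).
$$
Thus $f(t)\le af(0)+bf(T)+(1-a-b)\,\mathscr E/(2\kappa)$, which is (b).

### Proof of (c)

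Because $e^x+e^{-x}\ge2$, inequality (12) remains true if $p^2$ and $q^2$ are lowered by the same amount. By (11), initially $(p+q)^2\ge4\kappa f(t)$. Lower them until this becomes an equality or one of them vanishes.

If $(p+q)^2=4\kappa f(t)$, then (12) reads
$$
4\kappa f(s)\ge\big(p\,e^{\kappa(s-t)}+q\,e^{-\kappa(s-t)}\big)^2 .
$$
Hence $q\le e^{-\kappa t}\sqrt{4\kappa f(0)}$ and $p\le e^{-\kappa(T-t)}\sqrt{4\kappa f(T)}$. Adding these gives (2).

If $p=0$, then $q^2\ge4\kappa f(t)$, and (12) at $s=0$ gives $f(t)\le e^{-2\kappa t}f(0)$. If $q=0$, then (12) at $s=T$ gives $f(t)\le e^{-2\kappa(T-t)}f(T)$ in the same way. So (2) holds in every case.

By (2) and the Cauchy–Schwarz inequality,
$$
f(t)\le\big(e^{-2\kappa t}+e^{-2\kappa(T-t)}\big)\big(f(0)+f(T)\big),
$$
which implies (3). The theorem is proved. ∎

## 6. Complements

Nothing in this section is needed for the theorem.

### The constant 2 is optimal

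Take $d=1$, $W(z)=\kappa z^2/2$ and $\mu^{\rm in}=\mu^{\rm fin}=\mathcal N(0,v)$. Centring a process replaces its control $u$ by $u-\mathbb Eu$, so it does not increase the cost. For centred admissible $Q$, the law $\Gamma(Q)$ is that of the Ornstein–Uhlenbeck process $dZ=-\kappa Z\,dt+dB$. The classical Schrödinger bridge for this process is centred, and is therefore a bridge in our sense.

By the product form of classical bridges [10], it is a mixture of Ornstein–Uhlenbeck bridges with Gaussian endpoints. Their correlation $\rho$ satisfies
$$
\frac{\rho}{1-\rho^2}=\frac{v\kappa}{\sinh\kappa T}.
$$
Given the endpoints, $X_{T/2}$ is Gaussian with mean $(X_0+X_T)/(2\cosh(\kappa T/2))$ and with variance independent of $v$.

As $v\to\infty$ we have $\rho\to1$, so $\operatorname{Var}X_{T/2}\sim v/\cosh^2(\kappa T/2)$. Also $F(\mathcal N(0,w))\sim\kappa w$ as $w\to\infty$. Hence
$$
\lim_{v\to\infty}\frac{f(T/2)}{(f(0)+f(T))\,e^{-\kappa T}}=\frac{2}{(1+e^{-\kappa T})^2}.
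$$
The right side tends to $2$ as $T\to\infty$. So the constant in (3) cannot be lowered at $\theta=1/2$, for any $\kappa$.

### Other estimates of [1]

These follow from (10) essentially as in [1]. Put
$$
C=J(P),\qquad\hat C=J(\hat P)=C+f(0)-f(T),\qquad g(t)=e^{2\kappa t}-1 .
$$
By (10), $e^{-2\kappa t}\|\alpha_t\|^2$ is nondecreasing and $e^{2\kappa t}\|\hat\alpha_t\|^2$ is nonincreasing on $D$. Therefore
$$
\frac12\int_0^t\|\alpha_r\|^2dr\le\frac{g(t)}{g(T)}\,C,\qquad\frac12\int_t^T\|\hat\alpha_r\|^2dr\le\frac{g(T-t)}{g(T)}\,\hat C.\tag{13}
$$

*Entropy bound and Talagrand inequality.* By Lemma 2(2), $f(t)$ equals $f(T)-C$ plus the two left sides in (13). Since $g(T)=g(t)+g(T-t)+g(t)g(T-t)$, we get
$$
f(t)\le\frac{g(T-t)}{g(T)}f(0)+\Big(1-\frac{g(T-t)}{g(T)}\Big)f(T)-\frac{g(t)g(T-t)}{g(T)}\,C .
$$
This is Theorem 1.6 of [1]. As $f(t)\ge0$, it gives Corollary 1.3 there: for $0<t<T$,
$$
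C\le\frac{f(0)}{g(t)}+\frac{e^{2\kappa(T-t)}}{g(T-t)}\,f(T).\tag{14}
$$

*Bound on the energy.* Integrating (10) gives $\|\alpha_t\|^2\le4\kappa C/g(T-t)$ and $\|\hat\alpha_t\|^2\le4\kappa\hat C/g(t)$ for $t\in D$. Letting $t\to T/2$ in $|\mathscr E|\le\|\alpha_t\|\|\hat\alpha_t\|$ gives the second half of Theorem 1.7 of [1]:
$$
|\mathscr E|\le\frac{4\kappa}{e^{\kappa T}-1}\sqrt{C\hat C}.
$$

*Distance to the McKean–Vlasov flow.* Let $dY_t=-G(Y_t)\,dt+dB_t$ with $Y_0=X_0$. Convexity of $W$ gives $\langle X_t-Y_t,G(X_t)-G(Y_t)\rangle\ge0$, and so $\|X_t-Y_t\|\le\int_0^t\|\alpha_r\|\,dr$. By (13),
$$
\|X_t-Y_t\|^2\le2t\,\frac{g(t)}{g(T)}\,C .
$$
The left side bounds the squared Wasserstein distance between $P_t$ and the law of $Y_t$. Inserting (14) gives Theorem 1.5 of [1].
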